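# A three-term bound for finite Sidon sets, sharp for difference triangle sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $k$-element Sidon set has diameter at least
$$k^2-\tfrac{4\sqrt2}{3}k^{3/2}+\tfrac{16}{9}k-O(k^{9/10}).$$
Consequently, a Sidon subset of $\{1,\dots,n\}$ has at most $n^{1/2}+\frac{2\sqrt2}{3}n^{1/4}+O(n^{-1/20})$ elements. The proof also applies to difference triangle sets. For these we give a matching construction, which shows that all three coefficients are best possible.

## 1. Introduction

A set of integers is a *$g$-Golomb ruler* if each positive difference occurs at most $g$ times. It is a *Sidon set* if $g=1$. Let $s_k$ be the least diameter of a $k$-element Sidon set, and let $R_2(n)$ be the largest size of a Sidon subset of $\{1,\dots,n\}$.

### Previous results

The bounds $R_2(n)\le n^{1/2}+cn^{1/4}+O(1)$ and $s_k\ge k^2-2ck^{3/2}-O(k)$ have been proved for the following values of $c$.

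| $c$ | Source |
|---|---|
| $1$ | Erdős–Turán [ET], Lindström [Li] |
| $0.998$ | Balogh–Füredi–Roy [BFR] |
| $0.99703$ | O'Bryant [OB] |
| $0.98183$ | Carter–Hunter–O'Bryant [CHO] |
| $0.9435$ | Hou–Zhao [HZ] |
| $0.94304$ | Carter–O'Bryant–Tao [COT] |

In the window-and-table method of [COT], a certificate with constant $c\le1$ gives
$$s_k\ge k^2-2ck^{3/2}+c^2k+O(\sqrt k),\qquad R_2(n)\le n^{1/2}+cn^{1/4}+\tfrac12c^2+O(n^{-1/4}).$$

The sharp constant of that method is treated in a recent preprint of Cintioli [Ci], whose full text I have not been able to consult. I regard the limiting value
$$c_*=\tfrac{2\sqrt2}{3}=0.942809\ldots$$
as known and do not claim it. I also recall this value, and the ramp window and renewal measure of Section 2, from informal reports for which I cannot give a precise reference.

The benchmark is therefore the bound of [COT] at $c=c_*$:
$$s_k\ge k^2-\tfrac{4\sqrt2}{3}k^{3/2}+\tfrac89k-o(k),\qquad R_2(n)\le n^{1/2}+c_*n^{1/4}+\tfrac49+o(1).\tag{1}$$

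### New results

Put
$$\Pi(k)=k^2-\tfrac{4\sqrt2}{3}k^{3/2}+\tfrac{16}{9}k .$$

**Theorem 1.** *There is an absolute constant $C$ such that, for all $k,n\ge1$,*
$$s_k\ge \Pi(k)-Ck^{9/10},\qquad R_2(n)\le n^{1/2}+\tfrac{2\sqrt2}{3}n^{1/4}+Cn^{-1/20}.$$
*More generally, every $k$-element $g$-Golomb ruler has diameter at least $(\Pi(k)-Ck^{9/10})/g$.*

A *difference triangle set* is a family of $m$ sets of integers, each of size $k$, whose $m\binom k2$ positive internal differences are all distinct (see [Sh]). Let $M(m,k)$ be the least $M$ for which such a family exists inside $\{0,\dots,M\}$. Thus $M(1,k)=s_k$.

**Theorem 2.** *There is an absolute constant $C$ such that, for all sufficiently large $k$,*
$$\Pi(k)-Ck^{9/10}\le\inf_{m\ge1}\frac{M(m,k)}m\le\limsup_{m\to\infty}\frac{M(m,k)}m\le \Pi(k)+Ck^{3/5}.$$

Theorem 1 improves the second term of every bound in the table. Its gain over (1) is in the third term only: the coefficient $8/9$ doubles, and the additive constant $4/9$ disappears. I do not lower $c_*$. Theorem 2 shows that no argument that extends to $M(m,k)/m$ can lower $c_*$, or improve the diameter bound of Theorem 1 by more than $O(k^{9/10})$.

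The idea is as follows. Equality in the argument behind (1) would require about $\sqrt{k/2}$ marks at each endpoint. These marks have distinct differences, which forces their centres of mass about $4k/9$ inside the interval. To turn this into a gain of $2\cdot4k/9$, we smooth the cusp of the optimal kernel at an intermediate scale. We then apply a second Erdős–Turán argument to the two end clusters.

### Notation

Throughout,
$$\tau=\sqrt{2k},\qquad \ell=k-\tfrac23\tau,\qquad\text{so that}\qquad \ell^2+\tfrac89\ell=\Pi(k)+O(\sqrt k).$$
Implied constants are absolute unless indicated. We write $\tilde u(x)=u(-x)$, $\hat u(\xi)=\int e^{-i\xi x}u(x)\,dx$, $x_+=\max(x,0)$ and $1_+=1_{[0,\infty)}$.

A function is *symmetric decreasing* if it is even, nonnegative, and nonincreasing on $[0,\infty)$. Such a function is a superposition of indicators of symmetric intervals. In particular, the convolution of two integrable symmetric decreasing functions is symmetric decreasing.

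## 2. The ramp and its renewal measure

Let $U$ be the uniform probability measure on $[0,1]$, and put
$$h(x)=2(1-x)1_{[0,1]}(x),\qquad f=h*\tilde h,\qquad \nu=\tfrac12\sum_{j\ge0}U^{*j}.$$
The measure $\nu$ is locally finite, because $U^{*j}([0,x])\le x^j/j!$.

**Lemma 3.**

(a) *The function $f$ is symmetric decreasing and $\int f=1$. Also $f(x)\le\frac43-2|x|+\frac23|x|^3$ for all $x$, and $\hat f(\xi)\gg(1+\xi^2)^{-1}$.*

(b) *We have $h*\nu=1_+$. For $t\ge0$ we have $(f*\nu)(t)=1$ and $(f*\nu)(-t)=(1-t)_+^2$.*

(c) *We have $\nu=\frac12\delta_0+v(x)\,dx$, where $v$ vanishes for $x<0$. For $x\ge0$ it satisfies $\frac12\le v(x)\le\frac e2$ and $v(x)=1+O(e^{-x/3})$. The finite signed measure $\sigma=\nu-1_+\,dx$ has total mass $\frac13$.*

*Proof.* (a) Integration gives
$$f(x)=\tfrac23(1-|x|)_+^2(2+|x|).$$
This yields the first three assertions. It also gives $f''=-4(\delta_0-\kappa)$, where $\kappa(x)=|x|1_{[-1,1]}(x)$ is an even probability density. Hence $\hat f(\xi)=4(1-\hat\kappa(\xi))/\xi^2>0$ for $\xi\ne0$. The lower bound follows, since $\hat f(0)=1$ and $\hat\kappa(\xi)\to0$ at infinity.

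(b) We have $h=2\cdot1_+*(\delta_0-U)$ and $(\delta_0-U)*\nu=\frac12\delta_0$. So $h*\nu=1_+$, and therefore $(f*\nu)(x)=\int_{-x}^\infty h$.

(c) The density $v$ satisfies $v=\frac12 1_{[0,1)}+U*v$. Thus $v(x)=e^x/2$ on $[0,1)$, and $v(x)=\int_{x-1}^xv$ for $x\ge1$.

Put $v_j(x)=v(j+x)$ for $0\le x<1$. For $j\ge1$ we have $v_j'=v_j-v_{j-1}$ and $v_j(0)=\int_0^1v_{j-1}$, so
$$v_j(x)=\int_0^1\bigl(e^x-e^{x-y}1_{y<x}\bigr)v_{j-1}(y)\,dy.$$
The kernel has integral $1$ in $y$. It is at least $1-e^{-y}$, whose integral is $1/e$. Hence the intervals $[\inf v_j,\sup v_j]$ are nested, and each is at most $1-1/e<e^{-1/3}$ times as long as the previous one.

So $\frac12\le v\le\frac e2$, and $v$ converges at the stated rate. The limit is $1$ because $h*\nu=1_+$. Finally, $h*\sigma=(1-x)^21_{[0,1]}$, and integrating gives $\sigma(\mathbb R)=\frac13$. ∎

## 3. The lower bound

**Proposition 4.** *Let $(x_1,\dots,x_k)$ be a random vector in $[0,N]^k$ such that*
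$$\mathbb E\,\#\{i<j:|x_i-x_j|\le t\}\le t\qquad\text{for all }t\ge0.\tag{2}$$
*Then $N\ge \ell^2+\frac89\ell-O(k^{9/10})$.*

*Proof.* We may assume that $k$ is large and, by enlarging $N$, that $N\ge k^2/2$. Put
$$T=\tau\ell,\qquad L=N/T\ge\tau/4,\qquad y_i=x_i/T,\qquad \Delta=L-\frac\ell\tau=L-\frac\tau2+\frac23.$$
Since $N=\ell^2+\tau\ell\Delta$, it suffices to prove
$$\Delta\ge\frac8{9\tau}-O(\tau^{-6/5}).\tag{3}$$
Applying (2) to level sets, we find that every bounded integrable symmetric decreasing $K$ satisfies
$$\mathbb E\sum_{i\ne j}K(y_i-y_j)\le T\int K.\tag{4}$$

We use three scales $b<\varepsilon<r$, namely
$$b=\frac4{3\tau},\qquad \varepsilon=\tau^{-4/5},\qquad r=\varepsilon^{1/2}.$$
Let $F=f*\frac1{2\varepsilon}e^{-|\cdot|/\varepsilon}$. For finite signed measures, put
$$\langle\mu_1,\mu_2\rangle=\iint F(x-y)\,d\mu_1(x)\,d\mu_2(y).$$
A superscript $L$ denotes the image of a measure under $x\mapsto L-x$. Define
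$$\mu=\frac1\tau\sum_i\delta_{y_i},\qquad \mu^*=\mu+\mu^L,\qquad \omega=\nu+\nu^L-dx=1_{[0,L]}\,dx+\sigma+\sigma^L.$$

The measure $\mu$ has mass $\tau/2$. By Lemma 3(c), $\omega$ is a finite signed measure of mass $L+\frac23$. It consists of atoms of mass $\frac12$ at $0$ and $L$, together with a bounded density. Its total variation outside $[0,L]$ is $O(e^{-L/3})$. Put $\eta=\mu-\omega$.

**Step 1: an upper bound for $\langle\eta,\eta\rangle$.** The function $F$ is symmetric decreasing with integral $1$. Lemma 3(a) gives $F(0)\le\frac43-2\varepsilon+4\varepsilon^3$. By (4),
$$\mathbb E\langle\mu,\mu\rangle\le\frac{kF(0)+T}{\tau^2}\le\frac\tau2-\varepsilon+2\varepsilon^3.\tag{5}$$

Write $F*\nu=1-W$. By Lemma 3(b), $0\le W\le1$ everywhere, and for $x\ge0$,
$$W(x)=\alpha e^{-x/\varepsilon},\qquad \alpha=\frac1{2\varepsilon}\int_0^\infty e^{-t/\varepsilon}\bigl(1-(1-t)_+^2\bigr)\,dt.$$
Since $2t-t^2\le1-(1-t)_+^2\le2t$, we have $\varepsilon-\varepsilon^2\le\alpha\le\varepsilon$. Now $(F*\omega)(x)=1-W(x)-W(L-x)$, so
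$$\langle\mu,\omega\rangle\ge\frac\tau2-\varepsilon\int e^{-x/\varepsilon}\,d\mu^*(x).\tag{6}$$

In $\int W\,d\omega$, the atom at $0$ contributes $\alpha/2$. Everything else contributes $O(\varepsilon^2+e^{-L/3})=O(\varepsilon^2)$. By symmetry,
$$\langle\omega,\omega\rangle=L+\tfrac23-2\int W\,d\omega=L+\tfrac23-\varepsilon+O(\varepsilon^2).\tag{7}$$
Combining (5), (6) and (7) gives
$$\mathbb E\langle\eta,\eta\rangle\le\Delta-2\varepsilon+2\varepsilon\,\mathbb E\int e^{-x/\varepsilon}\,d\mu^*+O(\varepsilon^2).\tag{8}$$

**Step 2: a lower bound for $\langle\eta,\eta\rangle$.** By Lemma 3(a),
$$0<\frac1{\hat F(\xi)}=\frac{1+\varepsilon^2\xi^2}{\hat f(\xi)}\ll1+\xi^2+\varepsilon^2\xi^4.$$
Let $\varphi$ be real, smooth and compactly supported. Integrate the pointwise inequality
$$\hat F|\hat\eta|^2\ge2\operatorname{Re}(\hat\eta\,\overline{\hat\varphi})-|\hat\varphi|^2/\hat F.$$
Fourier inversion and Plancherel's theorem give
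$$\langle\eta,\eta\rangle\ge2\int\varphi\,d\eta-O\bigl(\|\varphi\|_2^2+\|\varphi'\|_2^2+\varepsilon^2\|\varphi''\|_2^2\bigr).\tag{9}$$

Fix a smooth $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$, and take
$$\varphi(x)=\beta\,\chi(x/r)+\beta\,\chi((L-x)/r),\qquad \beta=\varepsilon e^{-b/\varepsilon}.$$
The error term in (9) is $O(\varepsilon^2/r+\varepsilon^4/r^3)=O(\varepsilon^{3/2})$. Also $\int\varphi\,d\omega=\beta+O(\varepsilon r)$. Comparing (9) with (8), we obtain
$$\Delta\ge2(\varepsilon-\beta)+2\,\mathbb E\int\bigl(\beta\chi(x/r)-\varepsilon e^{-x/\varepsilon}\bigr)\,d\mu^*-O(\varepsilon^{3/2}).$$

On $[0,\infty)$, the function $\varepsilon e^{-x/\varepsilon}$ is decreasing and $1$-Lipschitz, and it equals $\beta$ at $x=b$. So on $[0,r]$ the integrand is at least $-(b-x)_+$. For $x>r$ it is at least $-\varepsilon\exp(-\tau^{2/5})$, which is negligible because $\mu^*$ has mass $\tau$.

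Finally, $\varepsilon-\beta\ge b-b^2/(2\varepsilon)$, and both $b^2/\varepsilon$ and $\varepsilon^{3/2}$ are $O(\tau^{-6/5})$. Hence
$$\Delta\ge2b-2\,\mathbb E\int(b-x)_+\,d\mu^*-O(\tau^{-6/5}).\tag{10}$$

**Step 3: the end clusters.** Let $I_1=\{i:y_i\le b\}$ and $I_2=\{i:y_i\ge L-b\}$. These sets are disjoint. Taking $K=1_{[-b,b]}$ in (4) gives $\mathbb E\,|I_j|(|I_j|-1)\le2bT=O(\tau^2)$. Hence $\mathbb E|I_j|=O(\tau)$.

Put $u_i=\min(y_i,L-y_i)$ and $\delta=\tau^{-3/2}$, and define
$$G_j=\frac1{\tau\delta}\sum_{i\in I_j}1_{[u_i-\delta,\,u_i]}\qquad(j=1,2).$$
Expand the squares and apply (4) with $K(x)=\delta^{-2}(\delta-|x|)_+$. This gives
$$\mathbb E\bigl(\|G_1\|_2^2+\|G_2\|_2^2\bigr)\le\frac1{\tau^2}\Bigl(\frac{\mathbb E(|I_1|+|I_2|)}\delta+T\Bigr)\le\frac\tau2+O(\tau^{1/2}).$$
Since $b-x$ is decreasing in $x$, the Cauchy–Schwarz inequality yields
$$
\begin{aligned}
\mathbb E\int(b-x)_+\,d\mu^*&\le\mathbb E\sum_{j=1}^2\int_{-\delta}^b(b-x)G_j(x)\,dx\\
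&\le\Bigl(\frac{2(b+\delta)^3}3\Bigr)^{1/2}\Bigl(\frac\tau2+O(\tau^{1/2})\Bigr)^{1/2}=\frac8{9\tau}+O(\tau^{-3/2}).
\end{aligned}
$$
Substituting into (10) gives $\Delta\ge\frac8{3\tau}-\frac{16}{9\tau}-O(\tau^{-6/5})$, which is (3). ∎

**Proof of Theorem 1.** Let $A$ be a $g$-Golomb ruler. The dilate $\{ga:a\in A\}$ has at most $g\lfloor t/g\rfloor\le t$ pairs at distance at most $t$. Proposition 4 therefore gives the diameter bounds.

Now let $k=R_2(n)$. We may assume that $n$ is large and $k\ge\sqrt n$. Taking square roots in Proposition 4 gives
$$\sqrt n\ge\ell+\tfrac49-O(k^{-1/10})=k-c_*\bigl(\sqrt k-\tfrac12c_*\bigr)-O(k^{-1/10}).$$
Since $\ell+\frac49=(\sqrt k-\frac12c_*)^2+\frac29$, this implies $n^{1/4}\ge\sqrt k-\frac12c_*$. Substituting back gives $k\le\sqrt n+c_*n^{1/4}+O(n^{-1/20})$. ∎

**Proof of the lower bound in Theorem 2.** Choose one of the $m$ sets uniformly at random and divide it by $m$. The expected number of pairs at distance at most $t$ is at most $\lfloor mt\rfloor/m\le t$. Apply Proposition 4. ∎

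## 4. A matching random construction

The *intensity* of a random tuple $(x_1,\dots,x_n)$ of reals is the sum of the laws of the $x_i$. Its *difference measure* is the sum of the laws of $x_i-x_j$ over ordered pairs $i\ne j$. Relations between densities are understood almost everywhere.

**Proposition 5.** *For large $k$ there is a random $k$-tuple, in an interval of length $\ell^2+\frac89\ell+O(k^{3/5})$, whose difference measure has density at most $1$.*

Suppose an $n$-tuple has intensity with density $\rho$ and difference measure with density $R$. We call $\rho*\tilde\rho-R$ its *hole*. The following facts are immediate.

- The hole is even and has integral $n^2-n(n-1)=n$.
- When independent tuples are concatenated, their holes add.
- For $n$ independent identically distributed points, the hole is $\rho*\tilde\rho/n$, which is at most $\|\rho\|_\infty$.

We choose an intensity whose autocorrelation exceeds $\ell$, up to a negligible error, only through a spike at the origin. We then sample the points so that the hole cancels the spike. Sampling cell by cell is suggested by the perturbed lattices of [KKT].

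Define the probability densities
$$\psi_1(x)=\tfrac34h(\tfrac34x),\qquad \psi_2=\tfrac121_{[0,2]},\qquad \gamma_j=\psi_j*\tilde\psi_j .$$
Each $\psi_j$ is supported in $[0,2]$, is nonincreasing there, and has $\|\psi_j\|_2^2\le1$. Their means are $\bar\psi_1=\frac49$ and $\bar\psi_2=1$. The first density gives the sharp constant. The second is used to correct errors.

### 4.1 The intensity

Put $X=k^{3/5}$.

**Lemma 6.** *Let $k$ be large and $j\in\{1,2\}$. There are $B_j=\ell+2\bar\psi_j+O(k^{-2})$ and a function $\rho_j$, supported on $[0,B_j]$ and of integral $k$, with the following properties.*

(a) *We have $\rho_j\ge\frac12$ on $[0,B_j]$ and $\rho_j=1$ on $(X,B_j-X)$. Also $\rho_j=O(\tau)$ everywhere, and $\rho_j=O(1)$ on $(2,B_j-2)$.*

(b) *We have $\rho_j*\tilde\rho_j\le\ell+k\gamma_j+O(k^{-2})$ on $\mathbb R$.*

*Proof.* We drop the index $j$. Let
$$\nu_\tau=\tfrac\tau2\delta_0+v(x/\tau)\,dx,\qquad z=\nu_\tau*\psi-1_+ .$$
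The function $z$ is supported on $[0,\infty)$. By Lemma 3(c),
$$\int z=\frac\tau3-\bar\psi,\qquad z(x)=\frac\tau2\psi(x)+O(e^{-x/(3\tau)})\quad(x\ge0).\tag{11}$$
Define
$$\Gamma_z(d)=-|d|+2\int z+2\int_{|d|}^\infty z+2(z*\tilde z)(d).$$
Let $V(d)=\nu_\tau([0,|d|-\tau])$, with $V(d)=0$ for $|d|<\tau$. Then $V\ge0$. We claim that
$$\Gamma_z=k\gamma-V*\gamma-2\bar\psi.\tag{12}$$

To prove this, we compare the Fourier transforms of these tempered distributions on $\xi\ne0$. Put $s=i\tau\xi$ and $D(s)=s-1+e^{-s}$. Then $\hat h(\tau\xi)=2D(s)/s^2$, which is nonzero because $|\hat h|^2=\hat f>0$. Lemma 3(b) gives
$$\hat\nu_\tau(\xi)=\frac{\tau s}{2D(s)},\qquad\text{and hence}\qquad \hat V(\xi)=k\Bigl(\frac{e^{-s}}{D(s)}+\frac{e^{s}}{D(-s)}\Bigr).$$
On the other hand,
$$\hat\Gamma_z=\frac2{\xi^2}-\frac{4\operatorname{Im}\hat z}\xi+2|\hat z|^2=2\Bigl|\hat z+\frac1{i\xi}\Bigr|^2=2|\hat\nu_\tau|^2\hat\gamma=\frac{-ks^2}{D(s)D(-s)}\,\hat\gamma.$$
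The identity $(D(s)-e^{-s})(D(-s)-e^s)=1-s^2$ rearranges to
$$\frac{-s^2}{D(s)D(-s)}=1-\frac{e^{-s}}{D(s)}-\frac{e^s}{D(-s)}.$$
So the two sides of (12) have the same transform away from $0$, and they differ by a polynomial. Both equal $-|d|+\frac23\tau-2\bar\psi+o(1)$ as $|d|\to\infty$. This proves (12).

Now let $z_0=z1_{[0,X]}$, and put
$$B=k-2\int z_0,\qquad \rho(x)=1_{[0,B]}(x)+z_0(x)+z_0(B-x).$$
Then $\int\rho=k$. By (11), $\|z-z_0\|_1=O(k^{-10})$ and $\|z\|_\infty=O(\tau)$. Hence $B=\ell+2\bar\psi+O(k^{-2})$, and $\Gamma_{z_0}=\Gamma_z+O(k^{-2})$ uniformly.

For $0\le x\le X$ we have
$$\rho(x)\ge\frac\tau2\psi(x)+\frac12\int_0^x\psi\ge\frac12,$$
because $\int_x^\infty\psi\le2\psi(x)$. The rest of (a) follows from (11) and symmetry.

For $|d|\le B-2X$, expanding the convolution gives $(\rho*\tilde\rho)(d)=B+\Gamma_{z_0}(d)$. In this range (b) follows from (12). For $|d|>B-2X$, Cauchy–Schwarz and (11) give
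$$(\rho*\tilde\rho)(d)\le\int_0^{2X}\rho^2=\frac{\tau^2}4\|\psi\|_2^2+O(X)\le\frac k2+O(X)<\ell.\qquad∎$$

### 4.2 Two kinds of cell

We use the following theorem of Wang and Wang [WW]. Suppose finitely many distributions have nonincreasing densities on their supports $[0,b_i]$, and their means sum to $S$. If
$$\max_i b_i\le S\le\sum_i b_i-\max_i b_i,$$
then they have a coupling whose sum is constant.

In particular, *three nonincreasing probability densities on $[0,1]$ whose means sum to $1$ have a coupling with sum identically $1$.* Indeed, each mean is at most $b_i/2$, so $\sum b_i\ge2$, while $\max b_i\le1$.

**Lemma 7.** *There is a random pair in $[0,2]$ with intensity $1_{[0,2]}$ and hole $2\gamma_1$.*

*Proof.* We need the distance between the two points to have density
$$q(d)=2-d-2\gamma_1(d)=\begin{cases}\frac54d-\frac{27}{64}d^3,&0\le d\le\frac43,\\[2pt] 2-d,&\frac43\le d\le2.\end{cases}$$
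This density has integral $1$ and mean $\frac{44}{45}$.

Consider first the following pair. Choose $[0,1]$ or $[1,2]$ with equal probability, and put one independent uniform point in each half of the chosen interval. This pair has the required intensity. Its distance has density $q_0(d)=4\min(d,1-d)_+$, with mean $\frac12$.

Write $q=\frac2{45}q_0+\frac{43}{45}q_1$. Then $q_1$ is continuous, has integral $1$ and mean $1$, and vanishes at $0$ and $2$. On the intervals $(0,\frac12)$, $(\frac12,1)$, $(1,\frac43)$, $(\frac43,2)$, the derivative of $\frac{43}{45}q_1$ is respectively
$$\tfrac54-\tfrac{81}{64}d^2-\tfrac8{45}>0,\qquad \tfrac54-\tfrac{81}{64}d^2+\tfrac8{45}>0,\qquad \tfrac54-\tfrac{81}{64}d^2<0,\qquad -1 .$$
So $q_1$ is a probability density that increases on $[0,1]$ and decreases on $[1,2]$.

It now suffices to find $Y,Y'$, each uniform on $[0,1]$, such that $Y+Y'$ has density $q_1$. We then use the pair $(1-Y,1+Y')$ with probability $\frac{43}{45}$, and the first pair otherwise.

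Let $Z$ be such that $1-Z$ has density $q_1$. Let $p_\pm=\mathbb P(\pm Z>0)$, and let $Z_\pm$ have the law of $|Z|$ conditioned on $\pm Z>0$. Each $Z_\pm$ has a nonincreasing density on $[0,1]$. Their means $\zeta_\pm$ satisfy $\zeta_\pm\le\frac12$ and $p_+\zeta_+=p_-\zeta_-$.

The function
$$w_\pm(x)=1+2\zeta_\pm\operatorname{sgn}(\tfrac12-x)$$
is a nonincreasing probability density on $[0,1]$ with mean $(1-\zeta_\pm)/2$. By the theorem of Wang and Wang, there are $Y_\pm,Y_\pm'$, each with density $w_\pm$, such that $Y_\pm+Y'_\pm+Z_\pm=1$.

Take $(Y,Y')=(Y_+,Y_+')$ with probability $p_+$, and $(Y,Y')=(1-Y_-,1-Y_-')$ with probability $p_-$. Then $Y+Y'$ has the law of $1-Z$. Each coordinate has density $p_+w_+(x)+p_-w_-(1-x)=1$. ∎

**Lemma 8.** *There is an absolute constant $c_0>0$ with the following property. Let $u$ be an even measurable function supported in $[-4,4]$, with $\int u=0$ and $\|u\|_\infty\le c_0$. Then there is a random $6$-tuple in $[0,6]$ with intensity $1_{[0,6]}$ and hole $6\gamma_2-u$.*

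*Proof.* Start with six independent points, two of them uniform in each of $[0,2]$, $[2,4]$ and $[4,6]$. Their hole is $6\gamma_2$. We perturb their joint law.

Put $\Phi(d)=\frac12\int|d-t|u(t)\,dt$. This function is even, is supported in $[-4,4]$, and satisfies $\Phi''=u$. Let $a(x)=\sin^2(\pi x/2)1_{[0,6]}(x)$. Then $a*\tilde a$ is $C^2$ and is positive on $(-6,6)$. Define
$$Q(x,y)=-\partial_x\partial_y\left[\frac{\Phi(x-y)}{(a*\tilde a)(x-y)}\,a(x)a(y)\right],$$
where the bracket is taken to be $0$ for $|x-y|>4$.

The function $Q$ is symmetric, and $\|Q\|_\infty=O(\|u\|_\infty)$. Since $a$ vanishes at $0,2,4,6$, the integral of $Q$ in either variable over each of the three intervals is zero. For smooth $\varphi$, integration by parts gives
$$\iint\varphi(x-y)Q(x,y)\,dx\,dy=\int\varphi''\Phi=\int\varphi u.\tag{13}$$

Multiply the joint density of the six points by
$$1+\sum_{i<j}c_{ij}Q(x_i,x_j),$$
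where $c_{ij}=2$ if points $i$ and $j$ belong to the same interval, and $c_{ij}=1$ otherwise. For small $c_0$, the result is a probability density with the same one-point marginals. The pair $(x_i,x_j)$ now has density $\frac14(1+c_{ij}Q)$ on its square.

Each diagonal square carries two ordered pairs, and each other square carries four. So the sum of the pair densities has increased by exactly $Q$. By (13), the difference density has increased by $u$. ∎

### 4.3 Proof of Proposition 5

Put $n_1=2$ and $n_2=6$. For $j=1,2$, we partition $[0,B_j]$ into cells of integer $\rho_j$-mass.

Starting at $0$, repeatedly cut off the shortest interval that has length at least $1$ and integer mass. Since $\rho_j\ge\frac12$, each such interval has length at most $3$. Stop after passing $X$, and do the same from the right end.

On the remaining interval $\rho_j=1$, so its length is an integer. Cut off fewer than $n_j$ unit intervals so that the rest divides into $J_j$ intervals of length $n_j$. Call these $J_j$ cells *regular* and all the others *irregular*. There are $O(X)$ irregular cells. Their total mass is $k-n_jJ_j=O(X)$.

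Fill the cells independently, as follows.

- In an irregular cell of mass $n$, put $n$ independent points with density proportional to $\rho_j$.
- If $j=1$, put a translate of the pair from Lemma 7 in each regular cell.
- If $j=2$, put a translate of the tuple from Lemma 8 in each regular cell, with $u$ chosen below.

This gives a random $k$-tuple with intensity $\rho_j$. Let $P_j$ be its difference density. Let $H_j$ be the sum of the holes of its irregular cells, and put
$$E_j=(k-n_jJ_j)\gamma_j-H_j.$$
The function $E_j$ is even, is supported in $[-3,3]$, has integral zero, and does not depend on $u$.

By Lemma 6(a), $\rho_j=O(1)$ on all but $O(1)$ cells, and $\rho_j=O(\tau)$ on those. Hence $\|E_j\|_\infty=O(X)$. Since holes add, Lemma 6(b) gives
$$P_1\le\ell+E_1+O(k^{-2}),\qquad P_2\le\ell+E_2+J_2u+O(k^{-2}).\tag{14}$$

Let $\theta=B_1/B_2=1-O(1/k)$. Let $p=C_0X/k$, where $C_0$ is a large constant, and choose
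$$u(t)=-\frac1{J_2}\Bigl(E_2(t)+\frac{(1-p)\theta}{p}E_1(\theta t)\Bigr).$$
This function is even and has integral zero. For large $k$ it is supported in $[-4,4]$. Also $\|u\|_\infty=O(X/k+1/C_0)$. So Lemma 8 applies once $C_0$, and then $k$, is large enough.

With probability $1-p$ use the first tuple, and with probability $p$ use the second tuple multiplied by $\theta$. The result lies in $[0,B_1]$. The terms $E_1$, $E_2$ and $J_2u$ in (14) cancel, so its difference density is
$$(1-p)P_1(d)+\frac p\theta P_2\Bigl(\frac d\theta\Bigr)\le\ell\Bigl(1-p+\frac p\theta\Bigr)+O(k^{-2})\le\lambda,$$
for a constant $\lambda=\ell+O(k^{-2/5})$.

Multiply all the points by $\lambda$. The difference density becomes at most $1$, and the length of the interval becomes
$$\lambda B_1=\ell^2+\tfrac89\ell+O(k^{3/5}).\qquad∎$$

## 5. The upper bound in Theorem 2

We use the fractional form of the Frankl–Rödl–Pippenger theorem [Ka]. For every integer $r\ge2$ and every $\epsilon>0$, there is $\delta>0$ with the following property. Suppose the edges of a finite $r$-uniform hypergraph carry nonnegative weights. Suppose the weight through each vertex is at most $1$, and the weight through each pair of distinct vertices is at most $\delta$. Then there is a matching whose size is at least $1-\epsilon$ times the total weight.

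Fix a large $k$ and take the tuple of Proposition 5. Add independent uniform $[0,1]$ variables to its coordinates. This convolves the difference measure with a probability measure, so the difference density is still at most $1$. The new vector $x$ has joint density at most $1$. It lies in $[0,N]^k$, where $N=\Pi(k)+O(k^{3/5})$.

Let $S$ be a large real number, and let $Y$ be an independent uniform variable on $[0,1)$. Put
$$a_i=\lfloor Sx_i+Y\rfloor\in\{0,\dots,\lceil SN\rceil\}.$$
For each integer $d$ we have $\mathbb P(a_i-a_j=d\mid x)=(1-|S(x_i-x_j)-d|)_+$. Therefore
$$\sum_{i\ne j}\mathbb P(a_i-a_j=d)\le\frac1S.\tag{15}$$

Each value of the vector $a$ has probability at most $S^{-k}$. So a given nontrivial linear equation in $a$ holds with probability $O_k(S^{-1})$. Two linearly independent equations hold together with probability $O_k(S^{-2})$. In particular, the $a_i$ form a $k$-element Sidon set with probability $1-O_k(S^{-1})$.

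Form the $\binom k2$-uniform hypergraph on $\{1,\dots,\lceil SN\rceil\}$ whose edges are the sets of positive differences of these Sidon sets. Give each edge $S$ times its probability as its weight. Then:

- The total weight is $S-O_k(1)$.
- By (15), the weight through each vertex is at most $1$.
- Two distinct positive differences come from distinct unordered pairs of indices, so they impose independent equations. The weight through two vertices is therefore $O_k(S^{-1})$.

Hence, as $S\to\infty$, there is a matching with $(1-o(1))S$ edges. This matching gives a difference triangle set with $(1-o(1))S$ members inside $\{0,\dots,\lceil SN\rceil\}$.

Taking $S=(1+\epsilon)m$, letting $m\to\infty$, and then letting $\epsilon\to0$, we conclude that
$$\limsup_{m\to\infty}\frac{M(m,k)}m\le N=\Pi(k)+O(k^{3/5}).\qquad∎$$
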